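\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TP}{{\mathbb{TP}}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\S}{{\mathcal S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[The signature of a floor decomposed surface]
{A short proof of the signature formula for floor decomposed tropical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaw determined the rank of the tropical $(1,1)$-homology of a non-singular
floor decomposed surface in $\TP^3$ and the signature of its intersection form.
We give a short proof of this theorem. The rank comes from counting cells, and
the signature is read off from one Gram matrix.
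\end{abstract}
\maketitle

\section{Introduction}

The tropical homology groups $H_{p,q}$ of Itenberg, Katzarkov, Mikhalkin and
Zharkov \cite{IKMZ} play for tropical varieties the role that the Hodge
decomposition plays for complex ones. On a compact non-singular tropical
surface the group $H_{1,1}$ carries an intersection form \cite{Thesis},
\cite{MZ}. For a complex projective surface the corresponding form has exactly
one positive eigenvalue, by the Hodge index theorem. Shaw found that the
tropical form can have more.

\begin{thm}[Shaw \cite{Shaw}]\label{thm:main}
Let $X\subset\TP^3$ be a non-singular floor decomposed tropical surface of
degree $d$. Then $H_{1,1}(X)$ is free abelian of rank
$$h_{1,1}(X)=\frac{2d^3-6d^2+7d}{3},$$
and its intersection form has signature
$$\bigl(1+b_2(X),\ h_{1,1}(X)-1-b_2(X)\bigr).$$
\end{thm}

Here $b_2(X)=\binom{d-1}{3}$ is the ordinary second Betti number, and the
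signature lists the numbers of positive and of negative eigenvalues.

The proof in \cite{Shaw} is an induction on the degree. Most of its work goes
into showing that certain cycles span the homology. This takes three
Mayer--Vietoris sequences, and the homology of several open pieces of $X$ and of
an auxiliary surface in a toric threefold. The theorem can now also be reached
through general theories. The rank is given by the comparison with complex Hodge
numbers in \cite{IKMZ}. Arnal, Renaudineau and Shaw \cite{ARS} obtain the rank
and torsion freeness from a Lefschetz section theorem, Poincar\'e duality and an
Euler characteristic. The signature follows from the tropical Hodge theory of
Amini and Piquerez \cite{AP}.

The proof below uses none of these results, and needs no induction or
Mayer--Vietoris sequence. We find the rank first, without reference to any
cycles. It is then enough to exhibit that many cycles with a non-degenerate Gram
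matrix, since they automatically form a basis over $\R$. The main computation
concerns cycles $L_x$ which run from the top of $X$ to the bottom, passing from
each wall to the next through vertices $x_1,\dots,x_{d-1}$. They satisfy
\begin{equation}\label{eq:key}
L_x\cdot L_{x'}=1-\#\{i\mid x_i=x'_i\}.
\end{equation}
There are $i(i+1)$ choices for $x_i$, and the signature comes down to the
inequality $\sum_{i<d}\frac1{i(i+1)}<1$.

Several ingredients are borrowed. Our cycles are versions of three of the four
kinds in \cite{Shaw}, where a single vertical cycle is used. The local
contribution $-1$ in \eqref{eq:key} and the final splitting off of hyperbolic
planes are also found there. Reading the rank from an Euler characteristic is
the strategy of \cite{ARS}. What we add is formula \eqref{eq:key} for all the
vertical cycles at once, which replaces the induction, and the two short Lemmas
\ref{lem:slide} and \ref{lem:rigid}, which replace the Lefschetz theorem and
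duality.

Sections \ref{sec:prelim} and \ref{sec:homology} describe the surface and its
chain complex. Section \ref{sec:H11} constructs the cycles and finds the rank,
and Section \ref{sec:form} computes the form.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical surfaces in $\TP^3$}
The facts in this subsection are standard; see \cite[Chapters 3 and 6]{MS}. Let
$\Delta_d\subset\R^3$ be the convex hull of $0,de_1,de_2,de_3$. The outer
normals of its facets are
$$u_0=e_1+e_2+e_3,\qquad u_1=-e_1,\qquad u_2=-e_2,\qquad u_3=-e_3.$$
They sum to zero, and any three form a basis of $\Z^3$. The space $\TP^3$ is
$\R^3$ together with four boundary planes $B_0,\dots,B_3$, and a ray of
direction $u_j$ ends on $B_j$. We think of $u_3$ as pointing down.

A tropical polynomial
$f=\max_{a\in\Delta_d\cap\Z^3}(\kappa_a+\langle a,\cdot\rangle)$ induces a
subdivision $\S$ of $\Delta_d$. Suppose that $\S$ is a primitive triangulation,
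that is, it consists of $d^3$ tetrahedra of volume $1/6$. Then the closure
$X\subset\TP^3$ of the set where two or more monomials attain the maximum is a
\textbf{non-singular surface} of degree $d$.

The monomials which are maximal at a point are the vertices of a simplex of
$\S$. In this way the vertices, edges and $2$-cells of $X\cap\R^3$ are dual to
the tetrahedra, triangles and edges of $\S$. At a vertex, the primitive
directions of the four edges sum to zero, any three form a basis of $\Z^3$, and
any two span a $2$-cell. Each unbounded edge has one of the directions $u_j$.
The curve $X\cap B_j$ is dual to the triangulation of the $j$th facet of
$\Delta_d$, and each of its edges lies in exactly one $2$-cell of $X$.

The number $b_2(X)$ counts the bounded components of $\R^3\setminus X$, which
correspond to the $\binom{d-1}{3}$ interior lattice points of $\Delta_d$.
Likewise, a non-singular plane curve of degree $i$ is a connected graph with
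$b_1=\binom{i-1}{2}$.

\subsection{Floor decomposed surfaces}\label{sec:floor}
Let $\Delta_d(i)$ be the slice of $\Delta_d$ at height $d-i$, a triangle of size
$i$. The surface $X$ is \textbf{floor decomposed} if every $\Delta_d(i)$,
$1\le i\le d$, is a union of triangles of $\S$. Assume this, and write
$$f(y,z)=\max_{0\le i\le d}\bigl(f_i(y)+(d-i)z\bigr),
\qquad (y,z)\in\R^2\times\R .$$
For $i\geq 1$ the polynomial $f_i$ defines a non-singular curve
$C_i\subset\R^2$ of degree $i$, dual to the triangulation of $\Delta_d(i)$.

No edge of $\S$ crosses a slice, so two indices which attain this maximum at the
same point are consecutive. As we go down a vertical line, the maximal index
therefore runs through $0,1,\dots,d$. It changes from $i-1$ to $i$ at height
$z_i=f_i-f_{i-1}$, and
$$z_1>z_2>\dots>z_d .$$
Put $z_{d+1}=-\infty$. Then $X\cap\R^3$ is the union of the graphs of
$z_1,\dots,z_d$, called \textbf{floors}, and of the \textbf{walls}
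$$W_i=\{(y,z)\mid y\in C_i,\ z_{i+1}(y)\le z\le z_i(y)\},\qquad 1\le i\le d.$$
Each wall is a union of vertical $2$-cells and is homeomorphic to the product of
$C_i$ with an interval. Since $f_0$ is constant and $f_1$ has degree one, the
top floor has a single vertex $o$. It consists of the three cones at $o$ spanned
by two of $u_0,u_1,u_2$.

For $i<d$, the graphs of $z_i$ and $z_{i+1}$ over $C_i$ are the \textbf{rims} of
$W_i$. At least three monomials are maximal along a rim, so a rim is a connected
union of edges of $X$. It projects onto $C_i$, so it has unbounded edges in each
of the directions $u_0,u_1,u_2$.

Only consecutive walls meet. Call the points of $N_i=W_i\cap W_{i+1}$
\textbf{nodes}. They are the points where two monomials from $f_i$ and two from
$f_{i+1}$ are maximal. So they are the vertices dual to tetrahedra with one edge
in $\Delta_d(i)$ and the opposite edge in $\Delta_d(i+1)$. Every other
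tetrahedron between these slices rests on one of their $i^2+(i+1)^2$ triangles,
and each triangle carries exactly one. Hence
\begin{equation}\label{eq:nodes}
|N_i|=(i+1)^3-i^3-i^2-(i+1)^2=i(i+1).
\end{equation}

\section{Tropical $(1,q)$-homology}\label{sec:homology}

\subsection{Framings and chains}
The \textbf{framing group} $\F_1(\sigma)$ of a cell $\sigma$ of $X$ is generated
by the integer tangent vectors of the cells which contain $\sigma$ and lie in
the same stratum of $\TP^3$. The table gives these groups. Its last column
counts the dual simplices.

\begin{center}
\renewcommand{\arraystretch}{1.25}\small
\begin{tabular}{|l|c|c|}
\hline
cell & $\F_1$ & total number\\ \hline
vertex in $\R^3$ & $\Z^3$ & $d^3$\\
edge in $\R^3$ & $\Z^3$ & $t=2d^3+2d^2$\\
$2$-cell dual to $ab$ & $(b-a)^\perp\cong\Z^2$ & $s=\binom{d+3}{3}+t-d^3-1$\\
trivalent vertex in $B_j$ & $\Z^3/u_j\cong\Z^2$ & $4d^2$\\
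edge in $B_j$ dual to $ab$ & $(b-a)^\perp/u_j\cong\Z$ & $6d(d+1)$\\
vertex in two boundary planes & $0$ & $6d$\\ \hline
\end{tabular}
\end{center}

\noindent
Indeed, $\S$ has $4d^2$ boundary triangles, so $2t=4d^3+4d^2$. The formula for
$s$ says that $\S$, which has $\binom{d+3}{3}$ vertices, has Euler
characteristic $1$.

A $(1,q)$-chain is a sum of terms $\phi\otimes\delta$, where $\delta$ is a
singular $q$-simplex in a cell $\sigma$, compatible with its faces, and
$\phi\in\F_1(\sigma)$ is the \textbf{framing}. The boundary map is the usual
one, with framings reduced modulo $u_j$ on $B_j$. The homology of this complex
is $H_{1,q}(X)$. It is also computed by the cellular complex
$\bigoplus_\sigma\F_1(\sigma)$; see \cite[Section 2.2]{MZ}.

\begin{lemma}\label{lem:slide}
Let $\Gamma$ be the closure of a connected union of edges of $X\cap\R^3$ which
has unbounded edges in each of the directions $u_0,u_1,u_2$. Then every framed
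point of $\Gamma$ bounds a $(1,1)$-chain in $\Gamma$. In particular,
$H_{1,0}(X)=0$.
\end{lemma}

\begin{proof}
The vectors $u_0,u_1,u_2$ generate $\Z^3$, so we may assume that the framing is
one of them, say $u_j$. Join the point to $B_j$ by a path in $\Gamma$, and frame
the path by $u_j$. This is allowed because all its edges have $\F_1=\Z^3$, and
the framing vanishes at the far end. For the last claim take all the edges of
$X\cap\R^3$. Then $\Gamma$ contains every vertex with $\F_1\ne0$.
\end{proof}

\subsection{Intersection of $(1,1)$-cycles}
Two piecewise linear $(1,1)$-cycles are \textbf{transversal} if they meet only
at finitely many transversal crossings inside $2$-cells. A crossing in $\sigma$
at which they have directions $v,v'$ and framings $\phi,\phi'$ has multiplicity
\begin{equation}\label{eq:mult}
\operatorname{sign}\det(v,v')\cdot\det(\phi,\phi'),
\end{equation}
where both determinants are taken in the same basis of $\F_1(\sigma)$. The sum
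of the multiplicities depends only on the two homology classes, and defines the
symmetric bilinear \textbf{intersection form} on $H_{1,1}(X)$; see
\cite[Section 3.1.4]{Thesis} or \cite[Theorem 6.14]{MZ}. Note that a crossing
with parallel framings contributes nothing.

\section{Tropical $(1,1)$-homology of a floor decomposed surface}\label{sec:H11}

\subsection{Cycles}\label{sec:cycles}
The vector $u_3$ is a framing for every cell of every wall, and it vanishes on
$B_3$.

\subsubsection{Vertical cycles}
Let $R_j$ be the ray from $o$ in the direction $u_j$, and put
$$Y=u_0\otimes R_0+u_1\otimes R_1+u_2\otimes R_2,
\qquad\text{so that}\qquad \partial Y=u_3\otimes o .$$
For each $x=(x_1,\dots,x_{d-1})\in N_1\times\dots\times N_{d-1}$ choose a path
$\ell_x$ which goes from $o$ to $x_1$ in $W_1$, then to $x_2$ in $W_2$, and so
on, and finally goes down to $B_3$ in $W_d$. This gives a cycle
$$L_x=Y+u_3\otimes\ell_x .$$
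For $d=1$ the sequence $x$ is empty and there is one such cycle.

\subsubsection{Cycles in a wall}
For each $i<d$ choose a spanning tree of $C_i$, including all its unbounded
edges. The total number of edges left out is
$$m=\sum_{i=1}^{d-1}\binom{i-1}{2}=\binom{d-1}{3}=b_2(X).$$
Each such edge $e\subset C_i$ gives two cycles.

First, $e$ closes a unique loop with the tree. Lift this loop to $W_i$ at height
$(z_i+z_{i+1})/2$, orient it, and frame it by $u_3$. This is the cycle
$\gamma_e$.

Next, take the vertical segment across $W_i$ over a general point of $e$. Frame
it by a vector $\phi$ such that $\phi,u_3$ is a basis of the framing group of
its $2$-cell. By Lemma \ref{lem:slide}, each framed endpoint bounds a chain in
the closure of its rim. Adding these two chains with suitable signs gives a
cycle $\beta_e$.

\subsection{The rank}
This subsection applies to every non-singular surface $X\subset\TP^3$. The next
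proof is the classical argument that a framework of tetrahedra glued along
triangles is infinitesimally rigid.

\begin{lemma}\label{lem:rigid}
For every field $k$ we have $H_{1,2}(X;k)=0$.
\end{lemma}

\begin{proof}
Orient the $2$-cell dual to an edge $ab$ of $\S$ by its normal $b-a$. A cellular
$(1,2)$-cycle then consists of vectors $\phi_{ab}=-\phi_{ba}\in k^3$ with
$$\langle\phi_{ab},b-a\rangle=0,\qquad \phi_{ab}+\phi_{bc}+\phi_{ca}=0$$
for all edges $ab$ and triangles $abc$ of $\S$. In a tetrahedron of $\S$, the
three edges at a vertex form a basis of $k^3$. So the second equation gives a
matrix $A$ with $\phi_{ab}=A(b-a)$ on all six edges. By the first equation, the
quadratic form $\langle Av,v\rangle$ vanishes on the basis vectors and on their
differences. Hence it is zero, and $A$ is alternating. For adjacent tetrahedra
the two matrices agree on a plane. Their difference is alternating of rank at
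most one, hence zero. Thus one matrix $A$ serves for all of $\S$.

If $ab$ lies in the $j$th facet of $\Delta_d$, its $2$-cell has an edge in $B_j$
which belongs to no other $2$-cell, and so $\phi_{ab}\in ku_j$. If $ab$ lies in
an edge of $\Delta_d$, this holds for two values of $j$, and so $\phi_{ab}=0$.
Therefore $Ae_1=Ae_2=Ae_3=0$, and the cycle is zero.
\end{proof}

\begin{proposition}\label{prop:rank}
The group $H_{1,1}(X)$ is free of rank $(2d^3-6d^2+7d)/3$.
\end{proposition}

\begin{proof}
By the universal coefficient theorem, the vanishing of $H_{1,2}(X;\Z/p)$ for all
primes $p$ shows that $H_{1,1}(X)$ has no torsion. By Lemmas \ref{lem:slide} and
\ref{lem:rigid}, its rank is minus the Euler characteristic of the cellular
complex. From the table, this is
\begin{align*}
3t+6d(d+1)-(3d^3+8d^2)-2s
&=d^3+6d+2-2\binom{d+3}{3}\\
&=\frac{2d^3-6d^2+7d}{3}.\qedhere
\end{align*}
\end{proof}

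\section{The intersection form on $H_{1,1}$}\label{sec:form}

\begin{lemma}\label{lem:numbers}
The cycles of Section \ref{sec:cycles} satisfy
$$\gamma_e\cdot\gamma_{e'}=0,\qquad \gamma_e\cdot L_x=0,\qquad
\beta_e\cdot\gamma_{e'}=\pm\delta_{ee'},$$
and $L_x\cdot L_{x'}=1-\#\{i\mid x_i=x'_i\}$ for all $x,x'$, equal or not.
\end{lemma}

\begin{proof}
A path or loop framed by $u_3$ can be moved by a homotopy in the walls, and an
end on $B_3$ can slide along $B_3$, without changing any homology class. A wall
is the product of a graph with an interval. So we may put two paths or loops in
a wall in general position: away from their ends they avoid the floors, they
cross the vertical edges at distinct points, and they meet each other
transversally. These crossings have parallel framings and contribute nothing.
Since $Y$ lies in a floor, the first two equations follow.

The cycle $\gamma_{e'}$ avoids the rims. It crosses the vertical segment of
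$\beta_e$ once if $e'=e$, and misses it otherwise. The framings at the crossing
form a basis, which gives the third equation.

For $L_x\cdot L_{x'}$ it remains to make the cycles transversal on the top floor
and near their common nodes.

\smallskip
\emph{The top floor contributes $+1$.}
For $k=1,2$ let $o_k=o+u_k$, and let $Y_k$ be the translate of $Y$ by $u_k$. It
still lies in the top floor. As $u_0+u_1+u_2+u_3=0$, we have
$$Y_k+u_3\otimes[o_k,o]-Y=
\sum_{j\in\{0,1,2\}\setminus\{k\}}
u_j\otimes\bigl([o,o_k]+(R_j+u_k)-R_j\bigr).$$
The $j$th term is the boundary of the half-strip between $R_j$ and its translate
$R_j+u_k$, framed by $u_j$. So in $L_x$ we may replace $Y$ by $Y_1$ and start
the path at $o_1$. In $L_{x'}$ we use $Y_2$ and $o_2$. With the paths in general
position, the two cycles now meet on the top floor only at $o+u_1+u_2$. There
both the directions and the framings are $u_2,u_1$, so \eqref{eq:mult} gives
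$+1$.

\smallskip
\emph{A common node $n\in N_i$ contributes $-1$.}
Let $v_1,v_2,v_3,v_4$ be the primitive directions of the edges at $n$, where
$v_1,v_2$ span the $2$-cell of the lower wall $W_{i+1}$ and $v_3,v_4$ span that
of $W_i$. The primitive vector $v_1+v_2=-(v_3+v_4)$ is tangent to two distinct
vertical planes and points into the lower wall. Hence $v_1+v_2=u_3$.

Put $p_j=n+\varepsilon v_j$ with $\varepsilon>0$ small. After a homotopy, the
first path goes straight down through $n$, and the second follows
$[p_3,n]+[n,p_1]$. In the second cycle, replace this piece, whose framing is
$v_1+v_2$, by
$$v_1\otimes[p_3,p_1]+v_2\otimes\bigl([p_3,p_2]+[p_2,p_1]\bigr).$$
The class is unchanged, because the difference is the boundary of
$$v_1\otimes[p_3,n,p_1]+v_2\otimes\bigl([p_3,n,p_2]+[p_2,n,p_1]\bigr),$$
and each of these triangles lies in a $2$-cell tangent to its framing. Near $n$
the cycles now meet only at the midpoint of $[p_2,p_1]$. In the basis $v_1,v_2$,
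the multiplicity there is
\[
\operatorname{sign}\det(v_1+v_2,\,v_1-v_2)\cdot\det(v_1+v_2,\,v_2)=-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:rank}, only the signature is left. Take a real vector
space with an orthogonal basis consisting of a vector $\epsilon_0$ of square
$+1$ and, for each node $n$, a vector $\epsilon_n$ of square $-1$. By Lemma
\ref{lem:numbers}, the cycles $L_x$ have the same products as the vectors
$$\lambda_x=\epsilon_0+\epsilon_{x_1}+\dots+\epsilon_{x_{d-1}}.$$
The differences $\lambda_x-\lambda_{x'}$ span the same space $D$ as the vectors
$\epsilon_n-\epsilon_{n'}$ with $n,n'$ in a common $N_i$. This space is negative
definite, and by \eqref{eq:nodes} its dimension is
$$r=\sum_{i=1}^{d-1}\bigl(i(i+1)-1\bigr)=\frac{d^3-4d+3}{3}.$$
The average of all the $\lambda_x$ is
$\bar\lambda=\epsilon_0+\sum_i|N_i|^{-1}\sum_{n\in N_i}\epsilon_n$. It is
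orthogonal to $D$, and its square is
$$1-\sum_{i=1}^{d-1}\frac{1}{i(i+1)}=\frac1d>0.$$
So the span $\R\bar\lambda\oplus D$ of the $\lambda_x$ has signature $(1,r)$.
Choosing a basis among the $\lambda_x$, we get $1+r$ cycles $L_x$ whose Gram
matrix $G$ has signature $(1,r)$.

Append the $m$ cycles $\gamma_e$ and the $m$ cycles $\beta_e$, with signs chosen
so that $\beta_e\cdot\gamma_e=1$. By Lemma \ref{lem:numbers} the Gram matrix
becomes
$$\begin{pmatrix} G&0&\ast\\ 0&0&I_m\\ \ast&I_m&\ast\end{pmatrix}.$$
Adding real multiples of the $\gamma_e$ to the other cycles clears the starred
blocks and leaves the rest unchanged. So this matrix is non-degenerate of
signature $(1+m,\,r+m)$. Its size is
$$1+r+2m=1+\frac{d^3-4d+3}{3}+2\binom{d-1}{3}=\frac{2d^3-6d^2+7d}{3},$$
which is $h_{1,1}(X)$. The cycles are therefore a basis of
$H_{1,1}(X)\otimes\R$. Since $m=b_2(X)$, the theorem follows.
\end{proof}

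\begin{example}
Formula \eqref{eq:key} gives $L_x^2=2-d$, as for a line on a complex surface of
degree $d$. For $d=2$ the two vertical cycles intersect like the two rulings of
a quadric. For $d=3$ there are $2\cdot6$ vertical cycles of square $-1$. Two
distinct ones have product $1$ if they share no node, and $0$ otherwise. This is
the intersection pattern of Schl\"afli's double six on a cubic surface.
\end{example}

\end{document}
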